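\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\hx}{\hat{x}}

\begin{document}

\begin{center}
{\large\bf Convergence in distribution and dissipation of independent products on locally compact groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Summary} \ We give a series criterion that decides whether a product of independent random variables in a locally compact group converges in distribution, converges after centering, or dissipates. We also prove a Kolmogorov--Rogozin inequality, of the classical order, for its concentration function. The factors need not have densities, moments or a common law. The results are made explicit for Lie groups and random matrices.
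\end{quote}

\section{Introduction and main results} \label{sec1}

Consider independent real random variables $x_n$ with partial sums $s_n$. Let $v_n$ be the minimum of $E[(x_n-c)^2\wedge 1]$ over $c\in\bR$, attained at $c_n$. Three classical facts describe the sums.
\vspace{2ex}

\noindent (R1) \ $s_n-a_n$ converges in distribution for some constants $a_n$ if and only if $\sum v_n<\infty$.

\noindent (R2) \ $s_n$ converges, almost surely or equivalently in distribution, if and only if both $\sum v_n$ and $\sum c_n$ converge.

\noindent (R3) \ $\sup_aP(|s_n-a|\leq 1)\leq C(v_1+\cdots+v_n)^{-1/2}$.
\vspace{2ex}

\noindent Here (R2) is a form of Kolmogorov's three-series theorem, and (R3) is Esseen's form \cite{esseen} of the Kolmogorov--Rogozin inequality.

Liao \cite{liao}, completing work of Maksimov \cite{maksimov73}, characterized the almost sure convergence of independent products on a Lie group by three series. He pointed out that convergence in distribution is a different matter once the group has a nontrivial compact subgroup. By a principle due to Kloss, Tortrat and Csisz\'ar (see \cite{csiszar,heyer}), an independent product either dissipates or converges in distribution after centering. The principle does not say how to tell the two cases apart from the laws of the factors. For identically distributed factors this is the concentration function problem of Hofmann and Mukherjea \cite{hm}, settled by Jaworski, Rosenblatt and Willis \cite{jrw}. For factors with different laws there are series criteria on finite groups \cite{maksimov68}, but we know of none on general Lie groups. Bounds in the spirit of (R3) are known for identically distributed factors on certain groups \cite{bougerol}, for factors with bounded densities \cite{mmx}, and for the largest atom of a product \cite{js,tv}.

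We prove analogues of (R1), (R2) and (R3) on every second countable locally compact group $G$. Throughout, $e$ is the identity, the $x_n$ are independent random variables in $G$, and
\[\hx_{m,n}=x_{m+1}x_{m+2}\cdots x_n,\qquad \hx_n=\hx_{0,n},\qquad Q_n(K)=\sup_{g\in G}P(\hx_n\in Kg).\]
The product {\em dissipates} if $Q_n(K)\to 0$ for every compact $K$. It {\em converges in distribution} if, for every $m$, $\hx_{m,n}$ converges in distribution as $n\to\infty$. We ask this for every $m$ because one factor can hide all the others: if $G$ is compact and $x_1$ is Haar distributed, then so is $\hx_n$. Convergence for $m=0$ alone is discussed at the end of \S\ref{sec4}.

A {\em Riemannian space} of $G$ is a coset space $X=H\backslash G$, with $H$ a compact subgroup, which is a smooth manifold and carries a Riemannian metric invariant under the right action $(q,g)\mapsto qg$. It may be disconnected or of dimension zero. Let $\rho$ be its distance, with $\rho=\infty$ between components, and let $D=\rho^2\wedge 1$. On a Lie group every compact subgroup gives a Riemannian space; for other groups see Lemma~\ref{lespace}. For a random variable $Y$ in $X$, put
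\[V(Y)=\min_{c\in X}E[D(Y,c)],\]
and call any minimizer a {\em mean} of $Y$. A minimizer exists because $E[D(Y,c)]$ is continuous in $c$, is less than $1$ somewhere, and tends to $1$ at infinity.

A {\em mean orbit} is a sequence $(q_n)_{n\geq m}$ in $X$, starting at any time $m$ from any point $q_m$, such that $q_n$ is a mean of $q_{n-1}x_n$ for each $n>m$. It is non-random and is computed from the laws of the $x_n$ one at a time. Its {\em variance} is the sum of the series
\[\sum_{n>m}V(q_{n-1}x_n).\]

\begin{theo} \label{th1}
The product fails to dissipate if and only if the following holds.
\vspace{1ex}

\noindent (D1) \ Some mean orbit, in some Riemannian space of $G$, has finite variance.
\vspace{1ex}

\noindent It is enough to examine any family of Riemannian spaces such that each compact subgroup of $G$ fixes a point in one of them.
\end{theo}

By Csisz\'ar's theorem, recalled in \S\ref{sec3}, (D1) is thus equivalent to convergence in distribution after centering. For a connected Lie group only one space has to be examined, the quotient by a maximal compact subgroup.

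\begin{theo} \label{th2}
The product converges in distribution if and only if (D1) and the following both hold.
\vspace{1ex}

\noindent (D2) \ Every mean orbit of finite variance converges in its space.
\vspace{1ex}

\noindent In that case, let $\nu_m$ be the limit law of $\hx_{m,n}$, and let $H$ be the group of elements that fix the limits of all mean orbits of finite variance. Then $H$ is compact, $\nu_m$ tends to the normalized Haar measure of $H$ as $m\to\infty$, and $\hx_n$ converges almost surely if and only if $H=\{e\}$.
\end{theo}

For $G=\bR$ these theorems are (R1) and (R2). The case $H=\{e\}$ extends the criterion of \cite{liao} to locally compact groups. For compact $G$, Theorem~\ref{th2} says that all $\hx_{m,n}$ tend to Haar measure exactly when no Riemannian space with more than one point contains a mean orbit of finite variance.

We turn to the rate of dissipation. Let $B$ be a symmetric, open and relatively compact neighborhood of $e$. Let $\vol$ be the right Haar measure with $\vol(B)=1$, and let $\kappa=\vol(B^2)$. Write $x_k'$ for an independent copy of $x_k$. For $N\geq 1$ and $a\in G$, define
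\begin{equation}
\delta_k^N(a)=\inf_\Omega E[\vol(\Omega x_k\setminus\Omega x_k')^2], \label{delta}
\end{equation}
where $\Omega$ runs over the sets of the form $BA$, $A\subset G$, with $a\in\Omega$ and $\vol(\Omega)\leq N$. These sets are open, so $\delta_k^N$ is upper semicontinuous.

\begin{theo} \label{th3}
For all $n$, $g\in G$, $N\geq 1$ and $t>0$,
\[P\Big(\hx_n\in Bg,\ \ \sum_{k=1}^n\delta_k^N(\hx_{k-1})\geq t\Big)\ \leq\ 6\kappa^2\max\Big(\frac1N,\,\frac1{\sqrt t}\Big).\]
\end{theo}

Taking $t=\sum_k\inf_a\delta_k^N(a)$ gives a bound on $Q_n(B)$. Both terms are of the right order, as shown by the simple random walk on $\mathbb{Z}$ and by uniform factors on a cyclic group of order $2N$. The theorem may also be applied to consecutive blocks of factors.

We do not have a formula for (\ref{delta}) on a general group, but the next two theorems give explicit lower bounds. Let $G$ be a Lie group with a right invariant Riemannian metric. Let $|g|$ be the distance from $g$ to $e$, and let $B_r=\{g:|g|<r\}$. Call $h$ {\em $(N,r)$-elliptic} if its powers $h^i$, $i\in\mathbb{Z}$, can be covered by at most $N$ closed balls of radius $r$. Put
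\[\tau(z)=\inf\{|zh^{-1}|:\ \mbox{$h$ is $(N,r)$-elliptic and commutes with $z$}\}.\]
The $(N,r)$-elliptic elements form a closed set, so $\tau$ is lower semicontinuous. With $z_k=x_kx_k'^{-1}$, let
\[\sigma_k(a)=E\big[(\tau(az_ka^{-1})/r)^2\wedge 1\big].\]

\begin{theo} \label{th4}
Assume that the Lie group $G$ is a closed subgroup of some $\GL(d,\bR)$, or has no compact subgroup other than $\{e\}$. There are $r_0>0$, and a constant $C$ depending only on $\dim G$, such that for all $n$, $g$, $0<r\leq r_0$, $N\geq 1$ and $t>0$,
\[P\Big(\hx_n\in B_rg,\ \ \sum_{k=1}^n\sigma_k(\hx_{k-1})\geq t\Big)\ \leq\ C\Big(\frac1N+\frac1{\sqrt t}\Big).\]
\end{theo}

If $G$ has no nontrivial compact subgroup, for instance if it is connected, simply connected and solvable, then $\tau(z)=|z|$ and we may let $N\to\infty$. For $G=\bR$ this gives (R3).

Now let $G=\GL(d,\bR)$, and let $\|\cdot\|$ be the Euclidean norm on matrices. The positive definite matrices form a Riemannian space $\mathcal{P}$ of $G$, with action $q\cdot g=g^\top qg$ and distance $\rho(q,q')=\|\log(q^{-1/2}q'q^{-1/2})\|$.

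\begin{theo} \label{th5}
Let $x_n$ be independent random matrices in $\GL(d,\bR)$.

\noindent (a) The product dissipates if and only if every mean orbit in $\mathcal{P}$ has infinite variance.

\noindent (b) For each compact $K$ there is a constant $C=C(d,K)$ such that
\[Q_n(K)\leq\frac{C}{\sqrt{1+T_n}},\qquad T_n=\inf_{q_0,\ldots,q_n\in\mathcal{P}}\ \sum_{k=1}^nE[D(q_{k-1}\cdot x_k,\,q_k)].\]

\noindent (c) Let $0<r\leq 1/2$ and $N\geq 1$. Let $p_k$ be the probability that $x_kx_k'^{-1}$ has an eigenvalue at distance at least $r$ from all roots of unity of order at most $N$. Then, with $C=C(d)$,
\[\sup_{g\in G}P(\|\hx_ng^{-1}-I\|\leq r)\ \leq\ C\Big(\frac1N+\frac1{\sqrt{p_1+\cdots+p_n}}\Big).\]
\end{theo}

Part (a) follows from Theorem~\ref{th1}, since every compact group of matrices fixes a point of $\mathcal{P}$. Part (c) is a small-ball version, for arbitrary laws, of the Littlewood--Offord inequality of Tiep and Vu \cite{tv} for the atoms of a product of two-valued matrices. Their constant, unlike ours, does not depend on $d$.
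\vspace{2ex}

\noindent {\bf Example 1:} \ Let $x_n$ be the rotation of the plane about a point $c_n$ by a uniformly distributed angle, and take $X=\bR^2$. If $|q-c_n|\leq 1/2$, the only mean of $qx_n$ is $c_n$, and $V(qx_n)=|q-c_n|^2$. Otherwise $V(qx_n)\geq 1/8$. So the product dissipates if and only if $\sum|c_n-c_{n-1}|^2=\infty$, although each factor lies in a compact subgroup.
\vspace{2ex}

\noindent {\bf Example 2:} \ Unlike on the line, mean orbits cannot be replaced by arbitrary sequences in (D1). Let $x_n\in\mathrm{SL}(2,\bR)$ act on the hyperbolic upper half plane by $w\mapsto w\pm 1$, with a fair sign. This product is a simple random walk and dissipates. Yet the points $q_n=in$ satisfy $E[D(q_{n-1}x_n,q_n)]=O(n^{-2})$. The mean orbit from $q_0=iy$, $y\geq 2$, is $q_n=i\sqrt{y^2+n}$, and the terms of its variance are of order $1/n$. The only elliptic elements commuting with a nontrivial unipotent are $\pm I$, so Theorem~\ref{th4} gives the true rate $n^{-1/2}$.
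\vspace{2ex}

Theorems~\ref{th1} and~\ref{th2} are proved in \S\S\ref{sec2}--\ref{sec4}. The main point is that a mean orbit, read backwards in time, yields a process that behaves like a martingale in $X$. Riemannian means, and the use of squared distance as a convex function along martingales, are classical; see \cite{karcher,darling}. Theorem~\ref{th3} is proved in \S\ref{sec5}, and Theorems~\ref{th4} and~\ref{th5} in \S\ref{sec6}.

\section{Sufficiency} \label{sec2}

We first check that there are enough Riemannian spaces.

\begin{lemm} \label{lespace}
Let $H$ be a compact subgroup of $G$ and $U$ a neighborhood of $e$. There is a Riemannian space $H'\backslash G$ with $H\subset H'\subset UH$.
\end{lemm}

\noindent {\bf Proof:} \ Let $G^0$ be the identity component. The image of $H$ in the totally disconnected group $G/G^0$ lies in a compact open subgroup. The preimage $L$ of this subgroup is open in $G$, and $L/G^0$ is compact. By the Gleason--Yamabe theorem \cite[\S4.6]{mz}, $L$ has a compact normal subgroup $M\subset U$ such that $L/M$ is a Lie group. Put $H'=MH$. Then $H'\backslash L$ is a homogeneous space of $L/M$ with compact isotropy, so it has an $L$-invariant Riemannian metric. The space $H'\backslash G$ is a disjoint union of translates of $H'\backslash L$, and the metric extends to it by translation. \ $\Box$
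\vspace{2ex}

Fix a Riemannian space $X$. It is complete, its closed balls are compact, and each orbit map $g\mapsto qg$ is proper. Since $\rho\wedge 1$ is a metric,
\begin{equation}
D(p,q)\leq 2D(p,y)+2D(y,q). \label{triangle}
\end{equation}
If $q$ is a mean of $Y$ and $g\in G$, then $qg$ is a mean of $Yg$, and $V(Yg)=V(Y)$. The constants in this section and the next depend only on $X$.

\begin{lemm} \label{letest}
There are constants $c_0,\theta\in(0,1)$ and $C_0$, and functions $f_c$ on $X$ for $c\in X$, such that $c_0D(\cdot,c)\leq f_c\leq D(\cdot,c)$ and, whenever $q$ is a mean of $Y$,
\begin{align}
|E[f_c(Y)]-f_c(q)|&\leq C_0V(Y) &&\mbox{for all $c$}, \label{test1}\\
E[f_c(Y)]-f_c(q)&\geq c_0V(Y) &&\mbox{if $\rho(q,c)\leq\theta$}. \label{test2}
\end{align}
\end{lemm}

\noindent {\bf Proof:} \ By homogeneity there is $s\in(0,1/4)$ such that $4s$ is less than the injectivity radius and, for every $c$, the Hessian of $\rho(\cdot,c)^2$ dominates the metric on the ball of radius $4s$ about $c$. Let $\chi$ be smooth and nondecreasing, with $\chi(u)\leq u$ for all $u$, $\chi(u)=u$ for $u\leq 4s^2$, and $\chi$ constant for $u\geq 9s^2$. Put $f_c=\chi(\rho(\cdot,c)^2)$. Then $4s^2D(\cdot,c)\leq f_c\leq D(\cdot,c)$, and the gradient and Hessian of $f_c$ are bounded uniformly in $c$.

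Let $\Lambda$ be the event $\rho(Y,q)<s$, and let $p=1-P(\Lambda)$. Put $\xi=\exp_q^{-1}(Y)$ on $\Lambda$, and $\xi=0$ otherwise. Then
\begin{equation}
E|\xi|^2+s^2p\ \leq\ V(Y)\ \leq\ E|\xi|^2+p. \label{Vxi}
\end{equation}
Move $q$ along a geodesic with unit initial velocity $u$. On $\Lambda$, the initial derivative of $D(Y,\cdot)$ is $-2\langle\xi,u\rangle$. Off $\Lambda$, this function is $2$-Lipschitz. Since $q$ minimizes the expectation, $-2\langle E\xi,u\rangle+2p\geq 0$ for every $u$. Hence
\begin{equation}
|E\xi|\leq p. \label{drift}
\end{equation}
On $\Lambda$, Taylor's formula along the geodesic from $q$ to $Y$ gives
\[f_c(Y)-f_c(q)=\langle\nabla f_c(q),\xi\rangle+R,\qquad |R|\leq\mbox{const}\cdot|\xi|^2.\]
Together with $0\leq f_c\leq 1$, (\ref{Vxi}) and (\ref{drift}), this proves (\ref{test1}).

Now let $\theta=s^2/8$ and $\rho(q,c)\leq\theta$. Then $|\nabla f_c(q)|\leq 2\theta$. On $\Lambda$ the geodesic stays within $2s$ of $c$, so $R\geq|\xi|^2/2$. Off $\Lambda$ we have $f_c(Y)-f_c(q)\geq(s-\theta)^2-\theta^2$. Therefore
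\[E[f_c(Y)]-f_c(q)\ \geq\ \tfrac12E|\xi|^2+(s^2-2s\theta-2\theta)p\ \geq\ \tfrac12s^2V(Y),\]
and we may take $c_0=s^2/2$. \ $\Box$
\vspace{2ex}

Let $(q_k)$ be a mean orbit defined from time $m$ on, and write
\[v_k=V(q_{k-1}x_k),\qquad S_{m,n}=v_{m+1}+\cdots+v_n.\]
Fix $n\geq m$, and put
\begin{equation}
Z_k=q_k\hx_{k,n},\qquad m\leq k\leq n. \label{Z}
\end{equation}
Then $Z_n=q_n$ and $Z_{k-1}=(q_{k-1}x_k)\hx_{k,n}$. Given $x_{k+1},\ldots,x_n$, the conditional law of $Z_{k-1}$ has $Z_k$ as a mean, and its value of $V$ is the constant $v_k$. So Lemma~\ref{letest} applies to each step from $Z_k$ to $Z_{k-1}$.

\begin{lemm} \label{leupper}
With $C_1=C_0/c_0$, we have $E[D(q_m\hx_{m,n},q_n)]\leq C_1S_{m,n}$.
\end{lemm}

\noindent {\bf Proof:} \ Take $c=q_n$, so that $f_c(Z_n)=0$. By (\ref{test1}), $E[f_c(Z_{k-1})]-E[f_c(Z_k)]\leq C_0v_k$. Sum over $k$ and use $f_c\geq c_0D(\cdot,c)$. \ $\Box$
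\vspace{2ex}

Assume (D1), and choose $m$ with $C_1S_{m,\infty}\leq 1/2$. Write $q_n=q_mb_n$ with $b_n\in G$, and let $K_1$ be the compact set $\{g:\rho(q_mg,q_m)\leq 1\}$. By Lemma~\ref{leupper}, $P(\hx_{m,n}\in K_1b_n)\geq 1/2$ for all $n\geq m$. Choose a compact $K_0$ with $P(\hx_m\in K_0)\geq 1/2$. Then $Q_n(K_0K_1)\geq 1/4$ for all $n\geq m$, so the product does not dissipate.

\section{Necessity} \label{sec3}

The next lemma reverses Lemma~\ref{leupper}. It shows that the variances of the factors cannot cancel in the product.

\begin{lemm} \label{lelower}
There is $\varepsilon_0>0$ such that, for every mean orbit and all $n\geq m$,
\[V(q_m\hx_{m,n})\leq\varepsilon_0\quad\mbox{implies}\quad S_{m,n}\leq(2/c_0)V(q_m\hx_{m,n}).\]
\end{lemm}

\noindent {\bf Proof:} \ Put $W_n=V(q_m\hx_{m,n})$. We first show that, for some constant $\eta>0$,
\begin{equation}
S_{m,n}\leq\eta\quad\mbox{implies}\quad S_{m,n}\leq 2W_n/c_0. \label{apriori}
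\end{equation}
Write $S=S_{m,n}$, let $Z_k$ be as in (\ref{Z}), and let $c$ be a mean of $Z_m$. By Lemma~\ref{leupper}, $E[D(Z_k,q_n)]\leq C_1S$ for every $k$, and so $W_n\leq C_1S$. Two applications of (\ref{triangle}) give $D(c,q_n)\leq 4C_1S$ and $E[D(Z_k,c)]\leq 10C_1S$. Hence
\[P(\rho(Z_k,c)>\theta)\leq 10C_1S/\theta^2.\]
Use (\ref{test2}) when $\rho(Z_k,c)\leq\theta$, and (\ref{test1}) otherwise. Since $f_c(Z_n)\geq 0$,
\[W_n\ \geq\ E[f_c(Z_m)]\ \geq\ \sum_{k=m+1}^nv_k\big[c_0-(c_0+C_0)\,10C_1S/\theta^2\big].\]
The bracket is at least $c_0/2$ when $S$ is small enough. This proves (\ref{apriori}).

Next, let $Y=q_m\hx_{m,k-1}$, which is independent of $x_k$. Conditioning on $x_k$ gives
\[E[D(Yx_k,c)]=E[D(Y,cx_k^{-1})]\geq V(Y)\]
for every $c$, so $W_k\geq W_{k-1}$. Also, by (\ref{triangle}) and Lemma~\ref{leupper},
\[v_k\ \leq\ 2E[D(q_{k-1}x_k,Yx_k)]+2W_k\ \leq\ 2C_1S_{m,k-1}+2W_k.\]
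Choose $\varepsilon_0$ with $(1+2C_1)2\varepsilon_0/c_0+2\varepsilon_0\leq\eta$, and suppose $W_n\leq\varepsilon_0$. If $k\leq n$ and $S_{m,k-1}\leq 2W_{k-1}/c_0$, then the last display gives $S_{m,k}\leq\eta$. By (\ref{apriori}), $S_{m,k}\leq 2W_k/c_0$. The lemma follows by induction from $S_{m,m}=0$. \ $\Box$
\vspace{2ex}

We use the following theorem of Csisz\'ar \cite{csiszar}. {\em If an independent product on a second countable locally compact group does not dissipate, then there are $a_n\in G$ such that, for every $m\geq 0$, $\hx_{m,n}a_n$ converges in distribution as $n\to\infty$.}

Let $a_n$ be any such sequence. Let $\nu_m$ be the limit law of $\hx_{m,n}a_n$, and let $\lambda_m$ be the limit law of $a_m^{-1}\hx_{m,n}a_n$. Write $\nu h$ for the right translate of a measure $\nu$, and put
\[H_m=\{h\in G:\nu_mh=\nu_m\},\qquad H=\bigcap_mH_m.\]
Each $H_m$ is a closed subgroup. It is compact, because $\nu_m(K)>1/2$ implies $H_m\subset K^{-1}K$. Part (i) of the next lemma is classical, and we include its short proof.

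\begin{lemm} \label{leshadow}
(i) $\lambda_m$ tends to the normalized Haar measure $\omega_H$ of $H$.

\noindent (ii) Let $o$ be a point of a Riemannian space $X$ that is fixed by $H$, and let $\varepsilon>0$. There is a mean orbit $(q_n)$ in $X$, of finite variance, with $\limsup_n\rho(q_n,oa_n^{-1})\leq\varepsilon$.
\end{lemm}

\noindent {\bf Proof:} \ (i) For $j\leq m$, $\nu_j$ is the convolution of the law of $\hx_{j,m}a_m$ with $\lambda_m$. The first factor tends to $\nu_j$ as $m\to\infty$. So the $\lambda_m$ are tight, and every limit point $\lambda$ satisfies $\nu_j*\lambda=\nu_j$ for all $j$.

For $\varphi\in C_c(G)$, the continuous function $F(g)=\int\varphi(gy^{-1})\nu_j(dy)$ is square integrable for right Haar measure, and
\[F=\int F(\cdot\,h^{-1})\lambda(dh).\]
All the translates $F(\cdot\,h^{-1})$ have the same $L^2$ norm as $F$. By strict convexity they equal $F$ for $h$ in the support of $\lambda$. As $\varphi$ and $j$ are arbitrary, $\lambda$ is carried by $H$. It is also right $H$-invariant, since each $\lambda_m$ is. Hence $\lambda=\omega_H$.

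(ii) By (i), $\beta_m=\int D(og,o)\lambda_m(dg)\to 0$. Take $m$ with $\beta_m<\varepsilon_0$, and take any mean orbit starting from $q_m=oa_m^{-1}$. As $n\to\infty$,
\[V(q_m\hx_{m,n})\ \leq\ E[D(q_m\hx_{m,n},oa_n^{-1})]\ =\ E[D(oa_m^{-1}\hx_{m,n}a_n,o)]\ \to\ \beta_m.\]
Lemma~\ref{lelower} gives $S_{m,\infty}\leq 2\beta_m/c_0$. By (\ref{triangle}) and Lemma~\ref{leupper},
\[\limsup_nD(q_n,oa_n^{-1})\leq(4C_1/c_0+2)\beta_m,\]
which is as small as we wish for large $m$. \ $\Box$
\vspace{2ex}

If the product does not dissipate, Lemma~\ref{leshadow}(ii) gives a mean orbit of finite variance in every Riemannian space in which $H$ has a fixed point. Such a space exists by Lemma~\ref{lespace}. This completes the proof of Theorem~\ref{th1}.

\section{Convergence in distribution} \label{sec4}

We now prove Theorem~\ref{th2}. Suppose first that the product converges in distribution. It does not dissipate, so (D1) holds. Let $(q_n)$ be a mean orbit of finite variance, and let $0<\varepsilon<1$. By Lemma~\ref{leupper}, there is $m$ such that
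\[P(\rho(q_m\hx_{m,n},q_n)<\varepsilon)\geq 2/3\qquad\mbox{for all $n\geq m$}.\]
The laws of $q_m\hx_{m,n}$ converge to some law $\pi$. In particular they are tight, so $(q_n)$ is relatively compact. The closed ball of radius $2\varepsilon$ about any limit point of $(q_n)$ has $\pi$-measure at least $2/3$. Two limit points are therefore within $4\varepsilon$ of each other. As $\varepsilon$ is arbitrary, (D2) follows.

Conversely, assume (D1) and (D2). By Theorem~\ref{th1} we may choose $a_n$, $\nu_m$ and $H$ as in \S\ref{sec3}. Let $o$ be a point fixed by $H$ in any Riemannian space. By Lemma~\ref{leshadow}(ii) and (D2), the sequence $oa_n^{-1}$ is Cauchy, so it converges. The orbit map is proper, so $(a_n^{-1})$ is relatively compact in $G$.

Let $b$ and $b'$ be limit points of $(a_n^{-1})$. Then $ob=ob'$ for every such $o$, and Lemma~\ref{lespace} gives $b\in Hb'$. Since $\hx_{m,n}=(\hx_{m,n}a_n)a_n^{-1}$, the laws of $\hx_{m,n}$ are tight, and their limit points are the measures $\nu_mb$. These all coincide because $\nu_m$ is right $H$-invariant. Thus the product converges in distribution.

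We may now take $a_n=e$, so that $\nu_m=\lambda_m\to\omega_H$. We show that this $H$ is the group described in Theorem~\ref{th2}. Let $q$ be the limit of a mean orbit of finite variance. Letting $n\to\infty$ in Lemma~\ref{leupper} gives
\[\int D(q_mg,q)\nu_m(dg)\leq C_1S_{m,\infty}.\]
Letting $m\to\infty$ gives $\int D(qh,q)\omega_H(dh)=0$, so $H$ fixes $q$. On the other hand, if $g\notin H$, Lemma~\ref{lespace} gives a point $o$ fixed by $H$ with $og\neq o$. By Lemma~\ref{leshadow}(ii), there are mean orbits of finite variance whose limits are arbitrarily close to $o$. The element $g$ cannot fix all of these limits.

If $\hx_n$ converges almost surely to $\hx_\infty$, then $\nu_m$ is the law of $\hx_m^{-1}\hx_\infty$, which tends to the unit mass at $e$. So $H=\{e\}$. Conversely, let $H=\{e\}$. Since $\nu_m$ is the convolution of the law of $\hx_{m,n}$ with $\nu_n$, we have $\hx_{m,n}\to e$ in probability as $m,n\to\infty$. Write $\ell(g)$ for the distance from $g$ to $e$ in a compatible left invariant metric on $G$; such a metric is complete. Conditioning on the first $k$ with $\ell(\hx_{m,k})>2\varepsilon$ gives Ottaviani's inequality
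\[P\Big(\max_{m<k\leq n}\ell(\hx_{m,k})>2\varepsilon\Big)\min_{m<k\leq n}P(\ell(\hx_{k,n})\leq\varepsilon)\ \leq\ P(\ell(\hx_{m,n})>\varepsilon).\]
Hence $\hx_n$ is almost surely Cauchy. This proves Theorem~\ref{th2}.

We add two remarks. First, on a Lie group one may take $X=G$. Lemmas~\ref{leupper} and~\ref{leshadow}, with the last argument, show that $\hx_n$ converges almost surely if and only if some mean orbit in $G$ has finite variance and converges. This is the criterion of \cite{liao}, with Riemannian means in place of means taken in a chart.

Second, suppose we ask only that $\hx_{0,n}$ converge in distribution. Then (D1) is still necessary. Under (D1), the laws of $\hx_n$ are tight exactly when $(a_n)$ is relatively compact, and their limit points are then the $\nu_0b$. So $\hx_n$ converges in distribution if and only if (D1) holds and $H_0a_n^{-1}$ converges in $H_0\backslash G$. The group $H_0$ can be enlarged by changing $x_1$ alone.

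\section{Rate of dissipation, part 1} \label{sec5}

In this section we prove Theorem~\ref{th3}. Two translates of a set are replaced by their union and their intersection. This step goes back to Kleitman \cite{kleitman} and was used on groups in \cite{js}. It is also a form of the evolving sets of Morris and Peres \cite{mp}. We measure a set $A$ by $\vol(BA)$, which is right invariant and submodular. This is what removes the need for densities.

Fix $n$, $g$, $N$ and $t$, and put
\[s=\min(N,\sqrt t),\qquad f(u)=1-\exp(-u/s),\qquad \delta_k^*(y)=\sup_{a\in By}\delta_k^N(a).\]
The function $\delta_k^*$ is lower semicontinuous, because $B$ is open. For $0\leq k\leq n$, $w\geq 0$ and a Borel set $A\subset G$, let
\[F_k(A,w)=\int_AP\Big(y\hx_{k,n}\in B^2g,\ \ w+\sum_{j=k+1}^n\delta_j^*(y\hx_{k,j-1})\geq t\Big)\,\vol(dy).\]
As a function of $A$, this is a measure. By Fubini's theorem and right invariance, its total mass is at most $\vol(B^2g)=\kappa$.

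\begin{lemm} \label{lebellman}
$F_k(A,w)\leq\kappa\,[\,6f(\vol(BA))+w/t\,]$.
\end{lemm}

\noindent {\bf Proof:} \ We use downward induction on $k$. For $k=n$, the left side is $0$ if $w<t$, and is at most $\kappa$ otherwise.

Let $k<n$, $\Omega=BA$ and $u=\vol(\Omega)$. If $u\geq s$, then $6f(u)>1$ and there is nothing to prove. Assume $u<s$. Write $x=x_{k+1}$ and $x'=x_{k+1}'$, and put
\[\ell=\vol(\Omega x\setminus\Omega x'),\qquad v=E[\ell^2].\]
If $y\in A$, then $By\subset\Omega$, so $\Omega$ is admissible in (\ref{delta}) for every $a\in By$. Hence $\delta_{k+1}^*(y)\leq v$ on $A$. Conditioning on $x$ and substituting $y\mapsto yx$, we get
\begin{align*}
F_k(A,w)&\leq E[F_{k+1}(Ax,w+v)]\\
&=\tfrac12E[F_{k+1}(Ax,w+v)+F_{k+1}(Ax',w+v)]\\
&=\tfrac12E[F_{k+1}(Ax\cup Ax',w+v)+F_{k+1}(Ax\cap Ax',w+v)].
\end{align*}
Now $B(Ax\cup Ax')=\Omega x\cup\Omega x'$ has volume $u+\ell$. The set $B(Ax\cap Ax')$ lies in $\Omega x\cap\Omega x'$, which has volume $u-\ell$. Since $u<s$ and $s^2\leq t$,
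\[\frac{f(u+\ell)+f(u-\ell)}2=1-\exp(-u/s)\cosh(\ell/s)\ \leq\ f(u)-\frac{\ell^2}{6t}.\]
As $f$ is increasing, the induction hypothesis gives
\[F_k(A,w)\leq\kappa\,[\,6f(u)-v/t+(w+v)/t\,],\]
which is the claim. \ $\Box$
\vspace{2ex}

Suppose the event in Theorem~\ref{th3} occurs, and let $y\in B$. Then $y\hx_n\in B^2g$. Also $\hx_{j-1}\in By\hx_{j-1}$, so $\delta_j^*(y\hx_{j-1})\geq\delta_j^N(\hx_{j-1})$. Since $\vol(B)=1$, the probability of the event is at most
\[F_0(B,0)\ \leq\ 6\kappa f(\kappa)\ \leq\ 6\kappa^2/s.\]
This proves Theorem~\ref{th3}.

\section{Rate of dissipation, part 2} \label{sec6}

Let $G$ be as in Theorem~\ref{th4}. We have $|gh|\leq|g|+|h|$, $|g^{-1}|=|g|$ and $|\exp\xi|\leq|\xi|$, and the ball of radius $r$ about $g$ is $B_rg$. Put $c_1=2\cdot 28^{\dim G}$. We choose $r_0$ so that the following hold for $r\leq r_0$.
\vspace{2ex}

\noindent (i) \ $\vol(B_{14r})\leq c_1\vol(B_{r/2})$.

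\noindent (ii) \ Each $w\in B_{4r}$ is $\exp\xi$ for some $\xi$ with $|\xi|\leq 8r$, and $\Ad(z)\xi=\xi$ for every $z\in G$ that commutes with $w$.
\vspace{2ex}

Only the last assertion needs an argument. Let $\pi$ be the given matrix representation if $G$ is a matrix group, and the adjoint representation otherwise. For small $\xi$, $d\pi(\xi)$ is a power series in $\pi(w)-I$, so it commutes with $\pi(z)$. Thus $\zeta=\Ad(z)\xi-\xi$ is in the kernel of $d\pi$. In the first case $\zeta=0$. In the second case $\zeta$ is central in the Lie algebra, and $\exp(\xi+\zeta)=zwz^{-1}=w$. So $\exp\zeta=e$, the subgroup $\exp(\bR\zeta)$ is compact, and again $\zeta=0$.

Take $B=B_r$, with $\vol(B)=1$. By (i), $\kappa\leq c_1$.

\begin{lemm} \label{leflux}
Let $\Omega=BA$, with $e\in\Omega$ and $\vol(\Omega)\leq N/c_1$. Then for every $z\in G$,
\[(\tau(z)/r)\wedge 1\ \leq\ 16\,\vol(\Omega z\setminus\Omega).\]
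\end{lemm}

\noindent {\bf Proof:} \ A maximal $2r$-separated subset $A_0$ of $A$ has at most $N/c_1$ points, and $B_{11r}A\subset B_{13r}A_0$. By (i), each ball of radius $13r$ is covered by at most $c_1$ balls of radius $r$. So $B_{11r}A$ is covered by at most $N$ such balls.

Since $e\in\Omega$, there is a ball $O$ of radius $r$ with $e\in O\subset\Omega$, and then $O\subset B_{2r}$. For $g\in O$, let $j(g)$ be the supremum of the $j\geq 0$ such that $g,gz,\ldots,gz^j$ all lie in $\Omega$. Let $J=\sup_{g\in O}j(g)$. Writing $z^i=g^{-1}(gz^i)$, we see that
\begin{equation}
z^i\in B_{3r}A\qquad\mbox{for all integers $0\leq i\leq J$}. \label{powers}
\end{equation}
If $J=\infty$, the closure of the positive powers of $z$ is a compact semigroup, hence a group. Then $z$ is $(N,r)$-elliptic and $\tau(z)=0$.

Assume $J<\infty$, and let $k$ be the largest integer in $[0,J]$ with $z^k\in B_{4r}$. Put
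\[O_j=\{g\in O:j(g)=j\},\qquad \ell=\vol(\Omega z\setminus\Omega).\]
Each set $O_jz^{j+1}$ lies in $\Omega z\setminus\Omega$. If $O_jz^{j+1}$ meets $O_{j'}z^{j'+1}$, then $z^{j-j'}\in O^{-1}O\subset B_{4r}$, so $|j-j'|\leq k$. A point therefore belongs to at most $k+1$ of these sets, and
\[1=\sum_j\vol(O_jz^{j+1})\leq(k+1)\ell.\]
If $k=0$, then $\ell\geq 1$ and we are done. Otherwise write $z^k=\exp\xi$ as in (ii), and put $h=\exp(-\xi/k)z$. Then $h$ commutes with $z$, and $h^k=e$. By (\ref{powers}), $h^i=\exp(-i\xi/k)z^i\in B_{11r}A$ for $0\leq i<k$. So $h$ is $(N,r)$-elliptic, and
\[\tau(z)\leq|zh^{-1}|\leq 8r/k\leq 16r\ell. \quad \Box\]

\noindent {\bf Proof of Theorem~\ref{th4}:} \ We may assume $N\geq c_1$, since otherwise the bound is trivial for $C\geq c_1$. Let $\Omega$ be admissible for $\delta_k^{N/c_1}(a)$. Then $\Omega'=\Omega a^{-1}$ satisfies the hypotheses of Lemma~\ref{leflux}, and by right invariance
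\[\vol(\Omega x_k\setminus\Omega x_k')=\vol(\Omega'az_ka^{-1}\setminus\Omega').\]
Hence $\delta_k^{N/c_1}(a)\geq\sigma_k(a)/256$. Apply Theorem~\ref{th3} with $N/c_1$ and $t/256$. \ $\Box$
\vspace{2ex}

\noindent {\bf Proof of Theorem~\ref{th5}(b):} \ Choose $B\supset K$ as in Theorem~\ref{th3}, and let $\beta$ be the supremum of the squared operator norm on $B^2$. A nonempty set $\Omega=BA$ of finite volume is relatively compact, so it defines a point
\[q=\int_\Omega g^\top g\,\vol(dg)\in\mathcal{P}.\]
Each $g\in\Omega$ lies in a set $Ba\subset\Omega$, and $g^\top g\leq\beta\,y^\top y$ for all $y\in Ba$. Integrating over $y$ gives $g^\top g\leq\beta q$ on $\Omega$. By right invariance, $q\cdot x$ is the corresponding integral over $\Omega x$. So, with $\ell=\vol(\Omega x\setminus\Omega x')$,
\[q\cdot x-q\cdot x'\ \leq\ \int_{\Omega x\setminus\Omega x'}g^\top g\,\vol(dg)\ \leq\ \beta\ell\,(q\cdot x).\]
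The same inequality holds with $x$ and $x'$ exchanged. If $\beta\ell\leq 1/2$, it follows that $\rho(q\cdot x,q\cdot x')\leq 2\sqrt d\,\beta\ell$. Thus $D(q\cdot x,q\cdot x')\leq 4d\beta^2\ell^2$ in all cases. For any random matrix $x$ with independent copy $x'$, we conclude that
\begin{equation}
E[\vol(\Omega x\setminus\Omega x')^2]\ \geq\ \frac1{4d\beta^2}\inf_{q\in\mathcal{P}}V(q\cdot x). \label{center}
\end{equation}

Let $T_{i,j}$ be defined like $T_n$ for the factors $x_{i+1},\ldots,x_j$. Put $n_0=0$, and let $n_j$ be the first time with $T_{n_{j-1},n_j}\geq 1$. Let $J$ be the number of these blocks completed by time $n$. One more factor increases $T_{i,j}$ by at most $1$, and joining the sequences $(q_k)$ of two adjacent blocks costs at most $1$. Hence $T_n\leq 3J+1$.

On a completed block, the variance of every mean orbit is at least $1$. By Lemma~\ref{lelower},
\[V(q\cdot\hx_{n_{j-1},n_j})\geq\varepsilon:=\min(\varepsilon_0,c_0/2)\qquad\mbox{for all $q\in\mathcal{P}$}.\]
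If $J=0$ the required bound is trivial. Otherwise apply Theorem~\ref{th3} with the blocks as factors, $t=J\varepsilon/(4d\beta^2)$ and $N=\max(1,\sqrt t)$. By (\ref{center}) the sum in that theorem is always at least $t$. So $Q_n(K)\leq 6\kappa^2/\sqrt t$, which gives (b). \ $\Box$
\vspace{2ex}

\noindent {\bf Proof of Theorem~\ref{th5}(c):} \ Use the right invariant metric that equals $\|\cdot\|$ at $I$. Then $\|w-I\|\leq\exp(|w|)-1$ for all $w$, and $|w|\leq 2\|w-I\|$ when $\|w-I\|\leq 1/2$. Put $s=r\min(r_0,1/10)$, and define $\tau$ with the parameters $(N,s)$.

Suppose $\tau(z)<s$. Then $z=wh$, where $|w|<s$, $h$ is $(N,s)$-elliptic, and $w$ commutes with $h$. The eigenvalues of $h$ have modulus $1$. By the pigeonhole principle, $|h^j|\leq 2s$ for some $1\leq j\leq N$. So every eigenvalue $\omega$ of $h$ satisfies $|\omega^j-1|\leq 4s$, and lies within $7s$ of a $j$th root of unity. Every eigenvalue of $w$ lies within $2s$ of $1$. Commuting matrices can be triangularized together over $\mathbb{C}$, so every eigenvalue of $z$ lies within $9s<r$ of a root of unity of order at most $N$.

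Eigenvalues are unchanged by conjugation, so $\sigma_k(a)\geq p_k$ for all $a$. By Theorem~\ref{th4},
\[Q_n(B_s)\leq C\big(N^{-1}+(p_1+\cdots+p_n)^{-1/2}\big).\]
Finally, $\{w:\|w-I\|\leq r\}$ lies in the closed ball of radius $2r\leq 1$ about $I$. By comparison of volumes, this ball is covered by a number of right translates of $B_s$ that is bounded in terms of $d$ alone. \ $\Box$

\end{document}
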